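# Burke's theorem is an equivalence: queues, stores and tandems with independent output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draief, Mairesse and O'Connell proved a joint Burke theorem for a single-server queue and its dual store when the input is exponential or geometric. We determine all i.i.d. inputs for which either output is independent, assuming only finite means and stability.

If waiting can occur in a GI/GI/1 queue, then pairwise independence or finite dependence of the interdeparture times already forces shifted exponential or geometric input, and hence the full joint theorem. For the store, pairwise independence of the output characterizes Martin's Bernoulli–geometric and Bernoulli–exponential families. A tandem of general servers fed by a Poisson process has renewal output only if every nontrivial server is exponential. A corresponding classification holds for arbitrary renewal input when the service laws have a common essential infimum, and an example shows that this condition cannot be dropped.

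## 1. Introduction

### 1.1 The model

Let $(a_n)_{n\in\mathbb Z}$ and $(s_n)_{n\in\mathbb Z}$ be independent i.i.d. sequences of nonnegative variables with $Es<Ea<\infty$. A letter without an index denotes a generic term of a sequence. Put

$$w_n=\sup_{j\le n}\sum_{i=j}^{n-1}(s_i-a_i),\qquad v_n=w_n+s_n,\qquad I_n=(a_n-v_n)^+ .$$

Then $w_{n+1}=(v_n-a_n)^+$. The two outputs are

$$d_n=I_n+s_{n+1},\qquad r_n=\min(v_n,a_n).$$

In the *queue*, $a_n$, $s_n$ and $d_n$ are interarrival, service and interdeparture times. In the *store*, $s_n$ is the supply, $a_n$ the request and $r_n$ the amount that departs. This is the model of [DMO] in its customer-stationary form. The negative drift implies $P(I>0)>0$, and hence $P(w=0)>0$.

Throughout, $\mathbb G$ denotes $\mathbb R$ or a lattice $h\mathbb Z$ with $h>0$, and $\mathbb G_+=\mathbb G\cap[0,\infty)$. We call $X$ *memoryless on $\mathbb G$*, and write $X\sim \mathrm{Exp}_{\mathbb G}(\lambda)$ with $\lambda>0$, if $X\in\mathbb G_+$ and $P(X\ge x)=e^{-\lambda x}$ for $x\in\mathbb G_+$. These are the exponential and the scaled geometric laws.

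### 1.2 Previous results

**Sufficient conditions.** Burke [B] proved that the M/M/1 queue has Poisson output, and the same follows for exponential servers in tandem. The joint Burke theorem of [DMO] states that $(d_n,r_n)_n$ has the law of $(a_n,s_n)_n$ in the exponential and geometric cases. Martin [M] extended the store half, $(r_n)_n\sim(s_n)_n$, to suitably matched Bernoulli–geometric and Bernoulli–exponential laws. He also showed that, within the Bernoulli–geometric family, his matching condition is necessary for reversibility.

**Necessary conditions.** The earlier converses we know of restrict one input law, assume the whole joint property, or stop short of identifying the laws.

- Renewal output was characterized for M/G/1 queues in [F, DFM], and for GI/M/1 queues in [D1, L]. See the survey [D2].
- Berman and Westcott [BW] showed, for a large class of systems, that a renewal output must have the same interval law as the renewal input.
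- Croydon and Sasada [CS] characterized the invariant alternating product measures of the ultra-discrete Toda lattice. In our notation, they assume that the *pair* $(d,r)$ has the law of $(a,s)$. They use the invertibility of $(a,s)\mapsto(d,r)$, which is lost when only one output is observed.

The abstract of [Ch] asserts that independence of the interdeparture times fails for all non-exponential inputs. As stated this is not correct, since geometric and shifted exponential inputs are counterexamples. We know of no earlier classification for the GI/GI/1 queue, for the general store, or for tandems of general servers.

### 1.3 New results

A stationary sequence $(x_i)$ is *finitely dependent* if $(x_i)_{i<0}$ and $(x_i)_{i\ge m}$ are independent for some $m\ge1$.

**Theorem A (queue).** *Suppose $P(s>a)>0$. The following are equivalent.*

1. *$(d_n,r_n)_n$ has the same law as $(a_n,s_n)_n$.*
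2. *The $d_n$ are i.i.d.*
3. *The sequence $(d_n)$ is finitely dependent.*
4. *The $d_n$ are pairwise independent.*
5. *For some $c\ge0$ and some $\mathbb G$, both $a-c$ and $s-c$ are memoryless on $\mathbb G$.*

The store admits more laws. Consider

$$\begin{aligned}&\alpha\delta_0+(1-\alpha)\,\mathrm{Exp}_{\mathbb R}(\mu), &&0\le\alpha<1,\\ &\alpha\delta_0+(1-\alpha)\sum_{j\ge1}(1-q)q^{j-1}\delta_{jh}, &&0<\alpha<1,\quad 0\le q<1.\end{aligned}\tag{1}$$

**Theorem B (store).** *Suppose $P(s>a)>0$. The following are equivalent.*

1. *$(r_n)_n$ has the same law as $(s_n)_n$.*
2. *The $r_n$ are pairwise independent.*
3. *For some $c\ge0$ and $\gamma>0$, the variable $s-c$ has one of the laws (1), $Ee^{\gamma s}<\infty$, and*
$$P(a\in dy)=e^{\gamma y}P(s\in dy)/Ee^{\gamma s}.$$

The last relation is Martin's matching condition. His families, with their boundary cases and shifts, are therefore the complete list.

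**The remaining case** $P(s>a)=0$ is elementary. Here $s$ is bounded, $w_n=0$, $r_n=s_n$ and $d_n=a_n-s_n+s_{n+1}$. Since

$$\frac{(Ee^{-d_0})^2}{Ee^{-d_0-d_1}}=Ee^{s}\,Ee^{-s},$$

the $d_n$ are pairwise independent if and only if $s$ is constant.

Now place $K$ FIFO queues in tandem, fed by $(a_n)$. Server $k$ has i.i.d. nonnegative service times $(s^k_n)_n$ with $Es^k<Ea$, and all these sequences are independent. The service laws may differ from server to server.

**Theorem C (tandem).** *Assume one of the following:*

- *(i) all the service laws have the same essential infimum $c$;*
- *(ii) the arrivals are Poisson, in which case put $c=0$.*

*Call server $k$ trivial if $s^k=c$ a.s., and assume that some server is nontrivial. Then the stationary interdeparture times from the last queue are i.i.d. if and only if $a-c$ and all the nontrivial $s^k-c$ are memoryless on a common $\mathbb G$.*

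Nothing is assumed about the intermediate flows. The theorem says that later servers cannot repair the dependence created by earlier ones.

In all three theorems the sufficiency of the listed laws is known [B, DMO, M]. The necessity is what is new.

One consequence concerns *fixed points* of the $\cdot/GI/1$ queue, meaning arrival laws that the departures reproduce. Mairesse and Prabhakar [MP] constructed these for general service laws. By Theorem A and the elementary case, for a nonconstant service law that is not shifted exponential or geometric, no stable fixed point is a renewal process.

## 2. Two lemmas

The first lemma is a form of the classical lack-of-memory argument.

**Lemma 1.** *Let $T:[0,\infty)\to(0,1]$ be nonincreasing, with $T(0)=1$ and $T(\infty)=0$. Let*

$$\Lambda=\{x\ge0:\ T(x+t)=T(x)T(t)\text{ for all }t\ge0\}.$$

*If $\Lambda\ne\{0\}$, then $\Lambda=\mathbb G_+$ for some $\mathbb G$, and $T(x)=e^{-\lambda x}$ on $\mathbb G_+$ for some $\lambda>0$.*

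*Proof.* The set $\Lambda$ is closed under addition. If $x<y$ belong to $\Lambda$, then

$$T(x)T(y-x+t)=T(y+t)=T(x)T(y-x)T(t),$$

so $y-x\in\Lambda$. Thus $\Lambda\cup(-\Lambda)$ is a subgroup of $\mathbb R$, and it is a lattice or dense. On $\Lambda$, the function $-\log T$ is additive and monotone, hence linear, and its slope is positive because $T(\infty)=0$. In the dense case, monotonicity extends the formula to $[0,\infty)$. ∎

Let $\mathcal F_n=\sigma(a_i,\ i<n;\ s_i,\ i\le n)$. The variables $v_n$, $d_{n-1}$ and $r_{n-1}$ are $\mathcal F_n$-measurable. The next lemma takes the place of invertibility.

**Lemma 2.** *Let $\mathcal H\subset\mathcal F_m$ be a σ-field. Suppose that $\mathcal H$ is independent of each single $d_n$ with $n\ge m$, or of each single $r_n$ with $n\ge m$. Then $\mathcal H$ is independent of $v_m$.*

*Proof.* Let $Z$ be $\mathcal H$-measurable with $|Z|\le1$ and $EZ=0$.

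*Step 1: $\mathcal H$ is independent of each $I_n$ with $n\ge m$.* Under the first hypothesis, for $\theta\ge0$,

$$0=E[Ze^{-\theta d_n}]=E[Ze^{-\theta I_n}]\,Ee^{-\theta s},$$

which gives the claim. Under the second,

$$0=E[Z;r_n>y]=E[Z;v_n>y]\,P(a>y).$$

So $\mathcal H$ is independent of $\min(v_n,\bar a)$, where $\bar a=\operatorname{ess\,sup}a\le\infty$. The claim follows because $I_n=(a_n-\min(v_n,\bar a))^+$ and $a_n$ is independent of $\mathcal F_n$.

*Step 2.* For $\operatorname{Im}z\ge0$ put $f_j(z)=E[Ze^{izv_{m+j}}]$. These functions are continuous, bounded by 1, and analytic in the open half-plane.

For real $\xi,x$ we have $e^{i\xi x^+}=e^{i\xi x}+1-e^{-i\xi x^-}$. Apply this to $x=v_n-a_n$, for which $x^-=I_n$. By Step 1,

$$f_{j+1}(\xi)=\varphi(\xi)f_j(\xi),\qquad \varphi(\xi)=Ee^{i\xi X},\quad X=s-a .$$

Hence $f_jf_0^{\,j-1}=f_1^{\,j}$ for $j\ge1$ on the real line, and therefore in the half-plane.

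Suppose $f_0\not\equiv0$. Wherever $f_0\neq0$ we have $|f_1/f_0|^j\le1/|f_0|$ for every $j$, so $|f_1/f_0|\le1$. Thus $\Phi=f_1/f_0$ extends to a bounded analytic function on the open half-plane. The real zeros of $f_0$ form a null set, so $\Phi$ has boundary values $\varphi$ almost everywhere. It is therefore the Poisson integral of $\varphi$:

$$\Phi(z)=E[e^{izX};X\ge0]+E[e^{i\bar zX};X<0].$$

The last term is both analytic and antianalytic, so it is constant. It tends to $0$ as $z\to i\infty$ and to $P(X<0)$ as $z\to0$. This contradicts $EX<0$.

So $f_0\equiv0$ for every such $Z$, which is the asserted independence. ∎

## 3. Proof of Theorem A

The implications 1 ⇒ 2 ⇒ 3 are immediate.

### 5 ⇒ 1

This is the theorem of [DMO]. We include the standard local proof, as in [BCS, CS]. Subtracting $c$ from all $a_n,s_n$ subtracts $c$ from all $d_n,r_n$, so take $c=0$. Let $a\sim\mathrm{Exp}_{\mathbb G}(\lambda)$ and $s\sim\mathrm{Exp}_{\mathbb G}(\mu)$, with $\lambda<\mu$.

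Consider the map $(v_n,a_n,s_{n+1})\mapsto(v_{n+1},d_n,r_n)$ on $\mathbb G_+^3$. In the coordinates $(v-a,\min(v,a),s)$ it exchanges the last two entries, so it preserves Lebesgue or counting measure. It also preserves $v+s$ and $a+s$. Hence it preserves

$$\mathrm{Exp}_{\mathbb G}(\mu-\lambda)\otimes\mathrm{Exp}_{\mathbb G}(\lambda)\otimes\mathrm{Exp}_{\mathbb G}(\mu).$$

The first factor is thus the unique stationary law of the chain $(v_n)$. By induction, $v_n,d_0,r_0,\dots,d_{n-1},r_{n-1}$ are independent with the required laws.

### 4 ⇒ 5

We use the following theorem of Crawford [Cr].

> If $X,Y$ are independent and nondegenerate, and $\min(X,Y)$ is independent of $X-Y$, then $X-c$ and $Y-c$ are memoryless on a common $\mathbb G$ for some constant $c$.

Lemma 2, with $\mathcal H=\sigma(d_0)$ and $m=1$, shows that $v_1$ and $d_0$ are independent. Both are nondegenerate. Indeed, $P(s>a)>0$ makes $w$ unbounded, and the events $\{I>0\}$ and $\{I=0\}$ both have positive probability. Moreover,

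$$\min(v_1,d_0)=s_1\qquad\text{and}\qquad v_1-d_0=v_0-a_0$$

are independent.

By Crawford's theorem, $v-c$ and $d-c$ are memoryless on some $\mathbb G$. So is their minimum $s-c$, and $c\ge0$. The characteristic function of $v$ has no zeros, so the identity $v_1-d_0=v_0-a_0$ gives $a\sim d$.

### 3 ⇒ 4

We show that $(d_n)$ is exchangeable. Then the law of $(d_0,d_n)$ does not depend on $n\ge1$, and by finite dependence it is a product law.

By Lemma 2, $v_m$ is independent of $(d_i)_{i<0}$. We may therefore condition on $v_m$ being very large without changing the law of the past departures.

Let $\tau(x)=P(v>x)$. For $j<n$,

$$v_n\ge v_j+\sum_{i=j}^{n-1}(s_{i+1}-a_i),\tag{2}$$

with equality if $w_{j+1},\dots,w_n>0$. The sum is independent of $v_j$. For $n-j$ large, it exceeds any given constant with positive probability. Hence $\tau>0$, and $\tau(x-C)=O(\tau(x))$ for each fixed $C$.

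Fix $n\ge1$. Choose $C$ so that $\{a_{-n}+\dots+a_{m-1}\le C\}$ has probability $\kappa>0$. If this event occurs and $s_{-n+1}+\dots+s_0>x$, then $v_m>x-C$ and $d_{-n}+\dots+d_{-1}>x$. The last two events are independent. So, as $x\to\infty$,

$$\kappa\,P(s_1+\dots+s_n>x)\le\tau(x-C)\,P(d_{-n}+\dots+d_{-1}>x)=o(\tau(x)).\tag{3}$$

Now fix $N\ge1$ and let

$$B_x=\{v_m>x,\ \ s_{-N+1}+\dots+s_m\le x\}.$$

By (3), $P(B_x\mid v_m>x)\to1$.

If $w_i=0$ for some $-N<i\le m$, then $v_m\le s_i+\dots+s_m$. So on $B_x$ all these $w_i$ are positive, and $d_i=s_{i+1}$ for $-N\le i<m$. Together with (2), this also gives

$$B_x=\Big\{v_{-N}+\sum_{i=-N}^{m-1}(s_{i+1}-a_i)>x,\quad \sum_{i=-N+1}^m s_i\le x\Big\}.$$

This event is symmetric in $s_{-N+1},\dots,s_0$. These variables are i.i.d. and independent of the others that appear in it. Hence $(d_{-N},\dots,d_{-1})$ is exchangeable given $B_x$.

As $x\to\infty$, the total variation distance between this conditional law and the law given $\{v_m>x\}$ tends to zero. The latter is the unconditional law, which is therefore exchangeable. ∎

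## 4. Proof of Theorem B

The implication 1 ⇒ 2 is immediate.

### 2 ⇒ 3

By Lemma 2, $r_0$ is independent of $v_1=w_1+s_1$. Since $s_1$ is independent of $(r_0,w_1)$, dividing Laplace transforms shows that $r_0$ is independent of $w_1$. The identity $r_0+w_1=s_0+w_0$ then gives $r\sim s$.

For $t\ge0$ we have $\{w_1>t\}=\{v_0>a_0+t\}$, and $r_0=a_0$ on this event. Thus

$$P(a\in dy)\,P(v>y+t)=P(s\in dy)\,P(w>t).\tag{4}$$

Both $v$ and $w$ are unbounded, so the laws of $a$ and $s$ are equivalent. Subtract their common essential infimum $c$ from both. This leaves $w$ unchanged, so we may assume $c=0$. Since $Ea>Es$, the variable $a$ is not a.s. zero, and hence neither is $s$.

Put $p=P(w>0)\in(0,1)$, $p'=P(v>0)\geq p$ and $T(t)=P(w>t)/p$. Use (4) for rational $t$, and then right-continuity. For almost every $y$ with respect to the law of $a$, we obtain

$$P(v>y+t)=P(v>y)\,T(t)\qquad\text{for all }t\ge0 .$$

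Such $y$ have infimum 0, so by right-continuity the identity holds at $y=0$. That is, $P(v>t)=p'T(t)$. Substituting back shows that $a$ lies a.s. in the set $\Lambda$ of Lemma 1.

Therefore $a,s,w,v$ take values in some $\mathbb G_+$, and $T(t)=e^{-\gamma t}$ on $\mathbb G_+$ with $\gamma>0$. Equation (4) at $t=0$ now says that $P(a\in dy)$ is proportional to $e^{\gamma y}P(s\in dy)$.

It remains to identify $s$. Let $L$ be the Laplace transform of the law with tail $T$. From $v=w+s$,

$$Ee^{-\theta s}=\frac{1-p'+p'L(\theta)}{1-p+pL(\theta)} .$$

If $\mathbb G=\mathbb R$, then $L=\gamma/(\gamma+\theta)$. This gives the first law in (1), with $\alpha=(1-p')/(1-p)$ and $\mu=\gamma/(1-p)$.

If $\mathbb G=h\mathbb Z$, the right side is a ratio of two affine functions of $z=e^{-h\theta}$, whose denominator does not vanish at $z=0$. So the probabilities $P(s=jh)$, $j\ge1$, form a geometric progression. Also $0<P(s=0)<1$. This is the second law in (1).

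### 3 ⇒ 1

This is Martin's theorem. Here is a short verification covering all cases. Take $c=0$, and let $\mathbb G$ be $\mathbb R$ or $h\mathbb Z$ according to the case in (1). Put $M=Ee^{\gamma s}$ and $p=1/E[e^{\gamma s}\mid s>0]$. The laws (1) satisfy

$$P(s>t)=p\,E[e^{\gamma(s-t)};s>t],\qquad t\in\mathbb G_+.$$

Let $w\in\mathbb G_+$ be independent of $(a,s)$, with $P(w>t)=pe^{-\gamma t}$ on $\mathbb G_+$. Then $P(w+s>t)=pMe^{-\gamma t}$ on $\mathbb G_+$. So $r=\min(w+s,a)$ and $w'=(w+s-a)^+$ satisfy

$$P(r\in dy,\ w'>t)=P(s\in dy)\,P(w>t).$$

The laws of $(r,w')$ and $(s,w)$ thus agree where the second coordinate is positive. Since $r+w'=s+w$, they also agree where it is zero. Hence $w$ has the stationary law, and induction gives statement 1. ∎

## 5. Proof of Theorem C

Sufficiency follows by applying Theorem A repeatedly. A trivial server does not change gaps that are at least $c$.

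For necessity, we first show that the arrivals are memoryless. We then translate the hypothesis into a statement about finitely many customers, show that the last server is memoryless, and cancel that server.

### 5.1 Notation and standard facts

Let $A_0=0$, $A_{n+1}=A_n+a_n$ and $D^0_n=A_n$. The stationary departure times are

$$D_n^k=\sup_{j\le n}\Big(D_j^{k-1}+\sum_{i=j}^n s_i^k\Big),\qquad\text{so that}\qquad D^k_n=\max(D^k_{n-1},D^{k-1}_n)+s^k_n .$$

In this section write

$$d^k_n=D^k_{n+1}-D^k_n,\qquad d_n=d_n^K,\qquad V_n=D^K_n-A_n,\qquad S_n=\sum_k s^k_n .$$

Then $V_n\ge S_n$ and

$$V_{n+1}-V_n=d_n-a_n.\tag{5}$$

The σ-field $\mathcal F_n$ now contains $s_i^k$ for all $k$ and all $i\le n$. We use two standard facts that go back to Loynes [Lo].

**(F1)** Each $(d^k_n)_n$ is stationary and ergodic with mean $Ea$. Increasing all interarrival times decreases all waiting times at a queue, and so increases all its interdeparture times.

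**(F2)** A tandem started from any finite state a.s. agrees with the stationary one from some customer onward. (The first queue couples because its random walk drifts to $-\infty$, then the second couples, and so on.) Consequently, whatever the start, for fixed $j,l$ and bounded measurable $f$, the conditional expectation $E[f(V_n,d_n,\dots,d_{n+l})\mid\mathcal F_j]$ converges a.s. to the stationary expectation as $n\to\infty$.

Finally, let

$$L_n=\max_{1=j_0\le j_1\le\dots\le j_K=n}\ \sum_{k=1}^K\sum_{i=j_{k-1}}^{j_k}s_i^k,\qquad \beta=\max_k Es^k .$$

The strong law gives $\limsup L_n/n\le\beta$ a.s. Monotonicity of the recursion gives

$$D^K_n\le\max(V_0,A_n)+L_n .\tag{6}$$

### 5.2 The sojourn time is independent of the past output

**Lemma 3.** *For any stable tandem, if the $d_n$ are i.i.d., then $d\sim a$ and $V_n$ is independent of $(d_i)_{i<n}$.*

The first conclusion is of the type proved in [BW].

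*Proof.* We first show that $V$ has an exponential moment. Fix $b\in(\beta,Ea)$. The event $\{A_n\le2nEa,\ L_n\le bn\}$ is independent of $V_0$, and its probability tends to 1. By (6), for large $n$,

$$P(V_0\ge2nEa)\le2P(d_0+\dots+d_{n-1}\le bn).$$

The $d_i$ are i.i.d. and nonnegative with mean $Ea>b$. The right side therefore decays exponentially by Chernoff's bound.

Take $\theta>0$ so small that $Ee^{\theta V}<\infty$ and the tilted law $e^{-\theta x}P(a\in dx)/Ee^{-\theta a}$ has mean greater than $\beta$. Let $E_\theta$ denote expectation when the $a_i$ with $i\ge0$ have this law and everything else is unchanged.

Let $Z$ be a bounded function of $(d_i)_{i<0}$. Computing $E[Ze^{-\theta(d_0+\dots+d_{n-1})}]$ once by independence and once by (5), we get

$$EZ\cdot\Big(\frac{Ee^{-\theta d}}{Ee^{-\theta a}}\Big)^n=E_\theta\big[Ze^{\theta V_0}e^{-\theta V_n}\big].$$

By (F2) for the tilted tandem, $E_\theta[e^{-\theta V_n}\mid\mathcal F_0]$ converges to a constant $c_\theta>0$. By dominated convergence, the right side tends to $c_\theta E[Ze^{\theta V_0}]$.

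Taking $Z=1$ forces $Ee^{-\theta d}=Ee^{-\theta a}$ and $c_\theta Ee^{\theta V}=1$. For general $Z$ we then obtain $E[Ze^{\theta V_0}]=EZ\,Ee^{\theta V}$. These identities hold on an interval of values of $\theta$, which proves both claims. ∎

### 5.3 The arrivals are memoryless

Assume that the $d_n$ are i.i.d. In case (i), Lemma 3 gives $a\sim d$, and $d_n\ge s^K_{n+1}\ge c$. Subtracting $c$ from every interarrival and service time subtracts $c$ from every $d_n^k$. So in both cases we may assume $c=0$ and delete the trivial servers.

**Lemma 4.** *There is a $\mathbb G$ such that $a$ is memoryless on $\mathbb G$ and every $s^k$ takes values in $\mathbb G_+$.*

*Proof.* In case (ii) take $\mathbb G=\mathbb R$. In case (i), $S$ is nondegenerate with essential infimum 0.

By (6), $V_n\le(V_0-A_n)^++L_n$. Choose $n$ with $P(V_0\le A_n)>0$. The variable $L_n$ is independent of this event and has essential infimum 0. Hence $\operatorname{ess\,inf}V=0$.

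Next, $d_0\ge a_0+S_1-V_0$, and the three terms are independent. If $a$ were bounded, this would give $\operatorname{ess\,sup}d>\operatorname{ess\,sup}a$, contradicting $d\sim a$. So $a$ is unbounded.

Put $p=P(a_0\ge V_0)>0$ and $T(t)=P(a_0-V_0\ge t)/p>0$. By (5), $d_0-V_1=a_0-V_0$. When this quantity is nonnegative, customer 1 finds the tandem empty and $V_1=S_1$. Since $V_1$ and $d_0$ are independent,

$$P(V\in dx)\,P(a\ge x+t)=p\,T(t)\,P(S\in dx),\qquad t\ge0.\tag{7}$$

In particular, the laws of $V$ and $S$ are equivalent. Using rational $t$ and left-continuity, we find a set $\mathcal X\subset[0,\infty)$, of full measure for both laws, such that

$$P(a\ge x+t)=P(a\ge x)\,T(t)\qquad(x\in\mathcal X,\ t\ge0).\tag{8}$$

If $x<y$ lie in $\mathcal X$, then (8) gives $T(y-x+t)=T(y-x)T(t)$. So Lemma 1 applies, and $\mathcal X$ lies in a coset of the resulting $\mathbb G$. Also $\inf\mathcal X=0$.

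*Case $\mathbb G=\mathbb R$.* Here $T(t)=e^{-\lambda t}$. Letting $x\to0$ in (8) gives $P(a>t)=P(a>0)e^{-\lambda t}$. We must exclude an atom at 0.

On $\{d_0=0,\ V_1\le\varepsilon\}$ we have $S_1\le\varepsilon$ and $0\le V_0-a_0\le\varepsilon$. Hence

$$P(a=0)\,P(V\le\varepsilon)\le P(S\le\varepsilon)\,P(0\le V_0-a_0\le\varepsilon).$$

By (7), $P(V\le\varepsilon)\ge pP(S\le\varepsilon)>0$. Letting $\varepsilon\downarrow0$ gives

$$pP(a=0)\le P(a_0=V_0)=p\,(1-T(0+))=0 .$$

*Case $\mathbb G=h\mathbb Z$.* Here $0\in\mathcal X\subset h\mathbb Z$, so $P(a\ge t)=T(t)$ and $S,V\in h\mathbb Z$ a.s. Each independent summand $s^k$ of $S$ lies in a coset of $h\mathbb Z$. Having infimum 0, it lies in $h\mathbb Z$. In particular $P(S=0)>0$.

Suppose $P(a\notin h\mathbb Z)>0$. Since $T(h+t)=T(h)T(t)$, we get $P(0<a<h)>0$. The event $\{V_0\ge h,\ 0<a_0<h,\ S_1=0\}$ then has positive probability. On it, $V_1=V_0-a_0\notin h\mathbb Z$, a contradiction. So $a$ is memoryless on $h\mathbb Z$. ∎

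### 5.4 A criterion involving finitely many customers

Fix $\mathbb G$, and consider tandems whose service times lie in $\mathbb G_+$. Let $\ell$ be Lebesgue or counting measure on $\mathbb G_+$.

Send $n+1$ customers into server $k$, initially empty. Let $Q_n^k$ be the Markov kernel on $\mathbb G_+^n$ that takes their arrival gaps to their departure gaps. Call the tandem *balanced* if

$$\ell^{\otimes n}Q^1_n\cdots Q^K_n=\ell^{\otimes n}\qquad\text{for every }n\ge1 .$$

This condition involves no arrival rate.

**Lemma 5.** *Let $a\sim\mathrm{Exp}_{\mathbb G}(\lambda)$ with $Ea>\beta$. The stationary $d_n$ are i.i.d. if and only if the tandem is balanced.*

*Proof.* A tilde denotes a quantity for customers $1,2,\dots$ entering an empty tandem. We have $\sum_{i=1}^n(a_i-\tilde d_i)=S_1-\tilde V_{n+1}$. The density of $(a_1,\dots,a_n)$ with respect to $\ell^{\otimes n}$ is proportional to $e^{-\lambda\sum x_i}$. So the tandem is balanced if and only if, for all $n$ and all bounded measurable $g\ge0$,

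$$E\big[e^{\lambda(S_1-\tilde V_{n+1})}g(\tilde d_1,\dots,\tilde d_n)\big]=Eg(a_1,\dots,a_n).\tag{9}$$

Put $p=Ee^{-\lambda V}$.

Suppose first that the $d_n$ are i.i.d. Let $Y=e^{-\lambda V_{n+1}}g(d_1,\dots,d_n)$, and let $\tilde Y$ be its empty-start version. For $t\in\mathbb G_+$, Lemma 3 gives

$$E[Y;d_0\ge t]=p\,e^{-\lambda t}\,Eg(a_1,\dots,a_n).$$

On $\{a_0\ge V_0\}$ we have $Y=\tilde Y$ and $d_0=a_0-V_0+S_1$. Since $a_0$, $V_0$ and $(\tilde Y,S_1)$ are independent,

$$E[Y;d_0\ge t,\ a_0\ge V_0]=p\,E\big[\tilde Ye^{-\lambda(t-S_1)^+}\big].$$

On $\{a_0<V_0\}$ we have $V_1>d_0$. By Lemma 3 again,

$$P(d_0\ge t,\ a_0<V_0)\le e^{-\lambda t}P(V>t).$$

Combine the three displays and multiply by $e^{\lambda t}/p$:

$$Eg(a_1,\dots,a_n)=E\big[\tilde Ye^{\lambda\min(t,S_1)}\big]+O(P(V>t)).$$

Letting $t\to\infty$ gives (9) by monotone convergence.

Conversely, assume (9). With $g=1$, (F2) and Fatou's lemma give $pEe^{\lambda S}\le1$. Now take $g=f(\tilde d_j,\dots,\tilde d_{j+l})$ and let $n\to\infty$. By (F2) and dominated convergence,

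$$p\,E\big[e^{\lambda S_1}f(\tilde d_j,\dots,\tilde d_{j+l})\big]=Ef(a_0,\dots,a_l).$$

In particular $pEe^{\lambda S}=1$. Letting $j\to\infty$ and using (F2) once more gives $Ef(d_0,\dots,d_l)=Ef(a_0,\dots,a_l)$. ∎

### 5.5 Cancelling a memoryless server

**Lemma 6.** *Let $Q$ be the kernel on $\mathbb G_+^n$ of a server with $\mathrm{Exp}_{\mathbb G}(\mu)$ service times. If $\nu,\nu'$ are measures such that $\nu Q=\nu'Q$, and this measure is locally finite, then $\nu=\nu'$.*

*Proof.* Identify a gap vector with positions $x_1\le\dots\le x_{n+1}$, modulo translation. For $t\in\mathbb G_+$, let $\Phi^i_t$ replace $x_j$ by $\max(x_j,x_i+t)$ for every $j\ge i$. Thus point $i$ moves by $t$ and pushes the later points. These maps are continuous, satisfy $\Phi^i_t\Phi^i_u=\Phi^i_{t+u}$, and change each gap by at most $t$.

Apply $\Phi^1_{s_1},\dots,\Phi^i_{s_i}$ in this order to the arrival times. By induction, the first $i$ positions become the departure times $D_1,\dots,D_i$, and each later position becomes $\max(x_j,D_i)$. Hence

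$$Q=R_1\cdots R_{n+1},\qquad R_if(x)=Ef(\Phi^i_sx).$$

It suffices to show, for each factor $R=R_i$, that if $\nu R$ is locally finite then $\nu$ is locally finite and is determined by $\nu R$. Write $\Phi=\Phi^i$.

Let $B_u$ be the set where all gaps are at most $u$. Then $\nu R(B_{u+1})\ge P(s\le1)\,\nu(B_u)$, which gives local finiteness.

Let $f$ be continuous with compact support, and let $0<t\in\mathbb G$. Lack of memory gives

$$\int E[f(\Phi_sx);s<t]\,\nu(dx)=(\nu R)(f)-e^{-\mu t}(\nu R)(f\circ\Phi_t).$$

All terms are finite. Divide by $P(s<t)$. Take $t=h$ if $\mathbb G=h\mathbb Z$. If $\mathbb G=\mathbb R$, let $t\downarrow0$ and use dominated convergence. In both cases the left side becomes $\nu(f)$, so $\nu R$ determines $\nu$. ∎

### 5.6 The induction

By Lemmas 4 and 5, the next proposition completes the proof of Theorem C.

**Proposition 7.** *In a balanced tandem whose service times lie in $\mathbb G_+$ and have finite positive means, every service law is memoryless on $\mathbb G$.*

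*Proof.* We use induction on $K$, the case $K=0$ being empty.

*The last server is memoryless.* Let $j$ be the largest index with $Es^j=\beta$. Choose $\mu$ so that $\mathrm{Exp}_{\mathbb G}(\mu)$ has mean $\beta$.

Let $(d_n^*)$ be the stationary output of servers $j+1,\dots,K$ when their input gaps are $(s^j_{n+1})_n$. This tandem is stable by the choice of $j$. If $j=K$, put $d^*_n=s^K_{n+1}$.

Feed the whole tandem with $a\sim\mathrm{Exp}_{\mathbb G}(\lambda)$, where $\lambda<\mu$. By Lemmas 5 and 3, its output $(d_n)$ is i.i.d. $\mathrm{Exp}_{\mathbb G}(\lambda)$. Since $d^j_n\ge s^j_{n+1}$, (F1) gives

$$d_n\ge d_n^*,\qquad E(d_n-d^*_n)=Ea-\beta .$$

This mean tends to 0 as $\lambda\uparrow\mu$, and the law of $(d_n^*)$ does not depend on $\lambda$. So $(d^*_n)$ is i.i.d. $\mathrm{Exp}_{\mathbb G}(\mu)$.

If $j=K$, server $K$ is therefore memoryless. If $j<K$, Lemma 3 applied to servers $j+1,\dots,K$ gives $s^j\sim\mathrm{Exp}_{\mathbb G}(\mu)$. By Lemma 5 those servers form a balanced tandem, and server $K$ is memoryless by the induction hypothesis.

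*Cancellation.* By Theorem A (5 ⇒ 2) and Lemma 5, server $K$ alone is balanced. Hence, for every $n$,

$$\big(\ell^{\otimes n}Q_n^1\cdots Q_n^{K-1}\big)Q_n^K=\ell^{\otimes n}=\ell^{\otimes n}Q_n^K .$$

By Lemma 6, the first $K-1$ servers form a balanced tandem. They are memoryless by the induction hypothesis. ∎

## 6. Theorem C fails without its hypothesis

Let $a_n=1+g_n$, where $P(g=j)=(1-q)q^j$ for $j\ge0$ and $0<q<1$. Let $s^1_n$ be Bernoulli with parameter $b\in(0,1)$, and let $s_n^2=1$. The service laws have different infima and the first is not shifted memoryless. Nevertheless the output is i.i.d. The mechanism is that of the Bernoulli particle system with pushing in [DW].

No customer waits at the first server. The variable $U_n=V_n-1\in\{0,1\}$ satisfies

$$U_{n+1}=\max(U_n-g_n,\ s^1_{n+1}),\qquad d_n-1=g_n+U_{n+1}-U_n .$$

Its stationary law $(\pi_0,\pi_1)$ satisfies $b\pi_0=(1-b)q\pi_1$. The ratio $P(U_{n+1}=u,\ d_n-1=j)/P(g=j)$ equals

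- $(1-b)\pi_0+(1-b)q\pi_1=\pi_0$, if $u=0$;
- $b\pi_0/q+b\pi_1=\pi_1$, if $u=1$ and $j\ge1$;
- $\pi_1$, if $u=1$ and $j=0$.

So $d_n\sim a$ and $d_n$ is independent of $U_{n+1}$. By induction, the $d_n$ are i.i.d.

We do not classify tandems with non-Poisson input and unequal service infima, nor tandems of stores.
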